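\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}

\begin{document}

\title[Algebraic Hyperbolicity of Log Surfaces]{A Short Proof of Chen's
Theorem on Algebraic Hyperbolicity of Log Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}\label{s1}

\subsection{Introduction}

A compact Riemann surface of genus $g$ with $i$ punctures is hyperbolic
exactly when $2g-2+i>0$. S. Kobayashi conjectured that the complement of
a very general plane curve of degree at least five is hyperbolic. In
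particular, $2g-2+i$ should be positive for every algebraic curve in
this complement. X. Chen \cite{C1}, extending a definition of
J.P. Demailly \cite{D} to open varieties, asked for a lower bound that
is linear in the degree of the curve.

\begin{defn}\label{d1}
Let $D$ be a curve on a projective surface $S$ and let $C\not\subset D$
be a reduced irreducible curve with normalization $\nu:C^\nu\to C$.
Write $g(C)$ for the genus of $C^\nu$ and $i(C,D)$ for the cardinality
of the set $\nu^{-1}(D)$. The pair $(S,D)$ is {\it algebraically
hyperbolic\/} if there is an $\epsilon>0$ with
$2g(C)-2+i(C,D)\ge\epsilon\deg C$ for all such $C$.

For a finite subscheme $P\subset D$, put
$i(C,D,P)=i(\widetilde C,\widetilde D)$, where $\widetilde C$ and
$\widetilde D$ are the proper transforms on the blowup of $S$ along $P$.
\end{defn}

The purpose of this note is to give a short and elementary proof of the
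main theorem of \cite{C1}, first in the plane and then in its general
form.

\subsection{Algebraic hyperbolicity of log surfaces}

In the plane, the theorem reads as follows \cite[Theorem 1.7]{C1}.

\begin{thm}[Chen]\label{t1}
If $D\subset\BP^2$ is a very general curve of degree $d$, then every
reduced irreducible plane curve $C\ne D$ satisfies
\begin{equation}\label{t1:e1}
2g(C)-2+i(C,D)\ge(d-4)\deg C.
\end{equation}
In particular, $(\BP^2,D)$ is algebraically hyperbolic for $d\ge5$.
\end{thm}

We prove it by differentiating the equation of $C$ with respect to the
coefficients of $D$, using derivations of the field $\BC$. If all the
derivatives are zero, then $D$ is transverse to $C$. Otherwise two of
them combine into a nonzero section of
$K_{C^\nu}\otimes\nu^*\CO(4)$. A $3\times3$ determinant shows that this
section vanishes to order at least $\mu-1$ wherever $\nu^*D$ has
multiplicity $\mu$, and \eqref{t1:e1} follows by counting zeros.

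The argument makes no use of the automorphisms of $\BP^2$, and so it
carries over to other surfaces. Fix the following data:
\begin{enumerate}
\item a normal projective surface $S$ with canonical singularities;
\item a reduced curve $D_0\subset S$ which has normal crossings or,
more generally, is such that $(S,D_0)$ is log canonical;
\item a curve $F\subset S$ with $F\cap D_0$ finite;
\item base point free linear systems $\BP\CL_l\subset|B_l|$ for
$1\le l\le n$, and a partition $\{I_1,\dots,I_m\}$ of $\{1,\dots,n\}$.
\end{enumerate}
Both $D_0$ and $F$ may be empty. Let $V_j$ be the space of sections
spanned by the products $\prod_{l\in I_j}\lambda_l$ with
$\lambda_l\in\CL_l$.

\begin{thm}\label{t2}
Let $(D_1,\dots,D_m)\in\prod_j\BP V_j$ be very general and let
$D=D_0+D_1+\dots+D_m$. Let $P\subset D\cap F$, and assume that $S$ and
$D_0$ are smooth at the points of $P\cap D_0$. Then for each reduced
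irreducible curve $C\not\subset D\cup F$, either
\begin{equation}\label{t2:e1}
|\nu^{-1}(D\setminus P)|\ge(D-D_0)\cdot C,
\end{equation}
or $C$ is nonrigid in $S$ and, for some $l$,
\begin{equation}\label{t2:e2}
2g(C)-2+|\nu^{-1}(D\setminus P)|\ge(K_S+D-B_l)\cdot C.
\end{equation}
\end{thm}

Since $i(C,D,P)\ge|\nu^{-1}(D\setminus P)|$, this gives at once the
general form of Chen's theorem \cite[Theorems 1.8 and 1.10]{C1}.

\begin{cor}[Chen]\label{c1}
In the setting of Theorem \ref{t2}, let $\epsilon\in\BR$ and let
$\varphi$ be a real function on the set of reduced irreducible curves
$C\subset S$. Assume that
\begin{enumerate}
\item $(K_S+D-B_l)\cdot C\ge\epsilon\varphi(C)$ for all $l$ and all
nonrigid $C$;
\item $2g(C)-2+(D-D_0)\cdot C\ge\epsilon\varphi(C)$ for all $C$.
\end{enumerate}
If the inequality
\[
2g(C)-2+i(C,D,P)\ge\epsilon\varphi(C)
\]
holds for the components of $F$, then it holds for all $C\not\subset D$.
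\end{cor}

The additivity of $\varphi$, assumed in \cite[Theorem 1.10]{C1}, is not
needed. The bounds for reducible plane curves, rational ruled surfaces
and Del Pezzo surfaces in \cite[Corollaries 1.11--1.13]{C1} are derived
there from this statement.

\subsection{Earlier proofs}

Chen degenerates $D$ to a reducible curve and controls the limit of $C$
by semistable reduction. In \cite{C2} he extends the method to $\BP^n$.
The simplest earlier proof of Theorem \ref{t1} that we know is due to
G. Pacienza and E. Rousseau \cite{PR}. They spread $C$ out to a family
over an \'etale cover of the parameter space and take a log resolution
of its total space. Using two kinds of vector fields, they show that a
twist of the log tangent bundle of the universal pair is globally
generated, and they conclude by adjunction. Chen, E. Riedl and W. Yeong
\cite{CRY} recast this approach in terms of log normal sheaves and
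kernel bundles. A. Aravena, J. Negrete and Yeong \cite{ANY} apply it to
other surfaces, using positivity properties of their log tangent
bundles.

Our proof of Theorem \ref{t1} works with the equation of a single curve.
It needs no family, no resolution of a total space, no logarithmic
sheaves and no global generation theorem. The vector fields of the
second kind in \cite{PR}, which come from the homogeneity of $\BP^n$,
drop out altogether. On the other hand, we use that $C$ is a divisor,
and we do not treat the higher dimensional results of \cite{C2, PR}.

Several ideas are borrowed. The combination of two derivations in
\eqref{s2:e3} is a vector field of the first kind in \cite{PR}. These
fields come from the work of H. Clemens, L. Ein, C. Voisin and Y.T. Siu
\cite{Cl, E, V, S}. Differentiating the equation of a curve to obtain an
auxiliary curve is the method of G. Xu \cite{X1, X2}, who proved
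$|C\cap D|\ge d-2$ in the setting of Theorem \ref{t1}. The loss of only
one factor $B_l$ when the normal sheaf has rank one also appears in the
work of I. Coskun and Riedl \cite{CR}. In the compact case, L. Chiantini,
A. Lopez and Z. Ran \cite{CLR} treat ambient varieties that are not
homogeneous. Finally, the use of derivations of the ground field in
place of deformations is standard over function fields, as in
Yu. Manin's paper \cite{M}.

\subsection{Conventions}

\begin{enumerate}
\item All varieties are complex. A property holds for a very general
point if it holds outside countably many proper closed subsets.
\item A derivation $\delta$ of $\BC$ acts on polynomials and on power
series through their coefficients. In particular, it preserves every
ideal $(t^\mu)\subset\BC[[t]]$. A prime on a power series denotes $d/dt$.
\end{enumerate}

\section{Proof of Theorem \ref{t1}}\label{s2}

\subsection{A lemma on derivations}

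We begin with a standard fact.

\begin{lem}\label{lem1}
Let $a_1,\dots,a_N\in\BC$ be algebraically independent over a subfield
$k_0$. There are $k_0$-derivations $\delta_1,\dots,\delta_N$ of $\BC$
with $\delta_\alpha a_\alpha=1$ and $\delta_\alpha a_\beta=0$ for
$\beta\ne\alpha$. Their common kernel $k$ is an algebraically closed
field, and $a=(a_1,\dots,a_N)$ lies in every nonempty Zariski open
subset of $\BC^N$ defined over $k$.
\end{lem}

\begin{proof}
Complete the $a_\alpha$ to a transcendence basis of $\BC$ over $k_0$.
The derivations $\partial/\partial a_\alpha$ extend to $\BC$, since
derivations extend to algebraic extensions in characteristic zero. If
$c$ is algebraic over $k$ with minimal polynomial $R(T)$, then
$(dR/dT)(c)\,\delta_\alpha c=0$ for all $\alpha$, so $c\in k$. If a
nonzero $R\in k[T_1,\dots,T_N]$ vanished at $a$, then applying the
$\delta_\alpha$ repeatedly would show that all its partial derivatives,
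of all orders, vanish at $a$. This is impossible.
\end{proof}

\subsection{An auxiliary curve}\label{s2:ss2}

Let $M_0,\dots,M_N$ be the monomials of degree $d$ in $x_0,x_1,x_2$. We
prove \eqref{t1:e1} whenever $D$ has an equation
\[
f=\sum_{\alpha=0}^N a_\alpha M_\alpha
\]
with $a_0=1$ and $a_1,\dots,a_N$ algebraically independent over $\BQ$.
A very general $D$ is of this form, and every such $D$ is smooth. Take
$\delta_1,\dots,\delta_N$ and $k$ from Lemma \ref{lem1}, and put
$\delta_0=-\sum_{\alpha\ge1}a_\alpha\delta_\alpha$. Then
$\delta_0f=M_0-f$, so
\begin{equation}\label{s2:e1}
\delta_\alpha f\equiv M_\alpha\pmod f\quad\text{for all }\alpha,
\qquad \sum_{\alpha=0}^N a_\alpha\delta_\alpha=0.
\end{equation}

Let $h$ be the irreducible equation of $C$, scaled so that one of its
coefficients is $1$, and let $e=\deg h$. If all $\delta_\alpha h$ are
zero, then $C$ is defined over $k$. By Bertini's theorem and Lemma
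\ref{lem1}, $D$ then meets $C$ in $de$ distinct points, and
\[
2g(C)-2+i(C,D)\ge de-2\ge(d-4)e.
\]

So assume that some $\delta_\alpha h$ is nonzero. It has coefficient $0$
where $h$ has coefficient $1$. Hence it is not a multiple of $h$ and
does not vanish identically on $C$. Also, $C$ is not a coordinate line,
so the ratios $\delta_\alpha h/M_\alpha$ make sense on $C$. They are not
all equal there, because a common value $w$ would be nonzero and would
satisfy
\begin{equation}\label{s2:e2}
wf=\sum_\alpha a_\alpha\delta_\alpha h=0\quad\text{on }C.
\end{equation}
One can pass from any monomial to any other by changing one variable at
a time. So the ratios differ for two monomials related by
$x_rM_\alpha=x_sM_\beta$. This says that the form
\begin{equation}\label{s2:e3}
A=x_r\,\delta_\alpha h-x_s\,\delta_\beta h
\end{equation}
of degree $e+1$ does not vanish identically on $C$.

\subsection{Counting zeros}\label{s2:ss3}

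Number the coordinates so that $\partial h/\partial x_2\ne0$. Then $C$
is not a line through $(0:0:1)$, and
\[
\sigma=A\,\frac{x_0\,dx_1-x_1\,dx_0}{\partial h/\partial x_2}
\]
is a nonzero rational section of $K_{C^\nu}\otimes\nu^*\CO(4)$, since
$(e+1)+2-(e-1)=4$.

Let $q\in C^\nu$, let $t$ be a local parameter at $q$, and represent
$\nu$ near $q$ by a vector $X=(X_0,X_1,X_2)\in\BC[[t]]^3$ with
$X(0)\ne0$. Let $\mu=\ord f(X)$ be the multiplicity of $q$ in $\nu^*D$.
Put
\[
\xi=X_r\,\delta_\alpha X-X_s\,\delta_\beta X\in\BC[[t]]^3.
\]
For any form $G$ and any derivation $\delta$ of $\BC$, the chain rule
gives
\[
\delta\bigl(G(X)\bigr)=(\delta G)(X)+\nabla G(X)\cdot\delta X.
\]
Apply this to $h(X)=0$ and to $f(X)\equiv0\pmod{t^\mu}$. By
\eqref{s2:e3}, \eqref{s2:e1} and the relation $x_rM_\alpha=x_sM_\beta$,
we get
\begin{equation}\label{s2:e4}
\nabla h(X)\cdot\xi=-A(X),\qquad
\nabla f(X)\cdot\xi\equiv0\pmod{t^\mu}.
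\end{equation}

The vector $\nabla h(X)$ is orthogonal to $X$ and to $X'$. Therefore
$X\times X'=\rho\,\nabla h(X)$ for some $\rho\in\BC((t))$. Comparing last
coordinates shows that $\sigma=\rho A(X)\,dt$. By the first half of
\eqref{s2:e4},
\begin{equation}\label{s2:e5}
\sigma=-\det(X,X',\xi)\,dt.
\end{equation}
In particular $\sigma$ has no poles.

Suppose that $\mu\ge1$. The scalar product of $\nabla f(X)$ with each of
$X$, $X'$ and $\xi$ is divisible by $t^{\mu-1}$. For $X$ this is Euler's
formula, for $X'$ the product is $f(X)'$, and for $\xi$ we use the
second half of \eqref{s2:e4}. Since $D$ is smooth, some entry of
$\nabla f(X)$ is a unit. By Cramer's rule, $t^{\mu-1}$ divides the
determinant in \eqref{s2:e5}. Summing over $q$, we obtain
\[
2g(C)-2+4e=\sum_q\ord_q\sigma\ge\sum_{q\in\nu^{-1}(D)}(\mu_q-1)
=de-i(C,D).
\]
This proves Theorem \ref{t1}.\qed

\section{Proof of Theorem \ref{t2}}\label{s3}

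We follow the same steps, with local equations in place of forms.

\subsection{Reductions}\label{s3:ss1}

Only the supports of $F$ and $P$ matter, so we take them reduced.

We may assume that $S$ is smooth and that $D_0$ has simple normal
crossings. Indeed, choose a resolution $\pi:\widehat S\to S$ which is an
isomorphism away from the singular points of $S$ and of $D_0$, and for
which $\widehat D_0=\pi^{-1}(D_0)_{\mathrm{red}}$ has simple normal
crossings. The exceptional $\BQ$-divisor
\[
K_{\widehat S}+\widehat D_0-\pi^*(K_S+D_0)
\]
is effective. Over $D_0$ this holds because $(S,D_0)$ is log canonical,
and elsewhere because $S$ is canonical. General $D_1,\dots,D_m$ avoid
the finitely many points over which $\pi$ is not an isomorphism, and so
does $P$. Now pull back the $\CL_l$, replace $D_0$ by $\widehat D_0$,
and replace $C$ and $F$ by their proper transforms. The right side of
\eqref{t2:e2} does not decrease, and the other terms of \eqref{t2:e1}
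and \eqref{t2:e2} are unchanged. If the proper transform of $C$ moves in
a family, then so does $C$.

Choose a countable algebraically closed field $k_0\subset\BC$ over which
$S$, $D_0$, $F$ and the $\CL_l$ are defined. Choose a basis
$(G_{j\alpha})_{\alpha\ge0}$ of each $V_j$ defined over $k_0$. For very
general $(D_1,\dots,D_m)$, the curves $D_j$ have equations
\[
f_j=G_{j0}+\sum_{\alpha\ge1}a_{j\alpha}G_{j\alpha}
\]
in which all the $a_{j\alpha}$ together are algebraically independent
over $k_0$. Lemma \ref{lem1} provides derivations $\delta_{j\alpha}$ and
a field $k\supset k_0$. By that lemma and Bertini's theorem, $D$ has
simple normal crossings. For the same reason, each $D_j$ with $j\ge1$ is
smooth and meets $F$ transversely, at smooth points of both $F$ and $D$.
In particular $D$ is smooth at every point of $P$.

Suppose that $C$ is defined over $k$. By Bertini's theorem on $C^\nu$
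and Lemma \ref{lem1}, the divisor $\nu^*(D_1+\dots+D_m)$ is reduced and
avoids the finite set $\nu^{-1}(F)$. Hence \eqref{t2:e1} holds.

From now on, $C$ is not defined over $k$. Then the $k$-Zariski closure
of the point $[C]$ in the Hilbert scheme of $S$ has positive dimension,
so $C$ is nonrigid. It remains to prove \eqref{t2:e2}.

\subsection{A derivation tangent to $D$}\label{s3:ss2}

An affine open set $U\subset S$ defined over $k$ has coordinate ring
$k[U]\otimes_k\BC$. A $k$-derivation $\delta$ of $\BC$ acts on this ring
as $1\otimes\delta$. By the quotient rule, it acts on $\BC(S)$ and
preserves every local ring of $S$.

Let $h$ be a local equation of $C$. We claim that some
$\delta_{j\alpha}h$ does not vanish identically on $C$. Otherwise, for
each $U$, the ideal $J\subset k[U]\otimes_k\BC$ of $C$ is stable under
all the $\delta_{j\alpha}$. Expand its elements in a $k$-basis of
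$k[U]$. As a vector space, $J$ is spanned by its nonzero elements of
minimal support, and we may scale each of them to have a coefficient
$1$. The derivatives of such an element lie in $J$ and have smaller
support, so they are zero. Thus $J$ is spanned by elements of $k[U]$,
contrary to our assumption on $C$.

Fix $j$ as in the claim. Define a linear map $G\mapsto\delta_G$ from
$V_j$ to the derivations of $\BC$ by sending $f_j$ to $0$ and
$G_{j\alpha}$ to $\delta_{j\alpha}$ for $\alpha\ge1$. In local
trivializations defined over $k$, we have
\begin{equation}\label{s3:e1}
\delta_Gf_j\equiv G\pmod{f_j},\qquad
\delta_Gf_i=0\quad\text{for }i\ne j.
\end{equation}

The space $V_j$ is spanned by the products
$M=\prod_{l\in I_j}\lambda_l$ that do not vanish identically on $C$,
because the $\CL_l$ have no base points. The ratios $\delta_Mh/M$ are
not all equal on $C$. Indeed, a common value $w$ would give
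$\delta_Gh=wG$ on $C$ for every $G\in V_j$. Taking $G=f_j$ would give
$w=0$, which contradicts the claim. Changing one factor at a time, we
find two such products $\lambda R$ and $\kappa R$ with different ratios,
where $\lambda,\kappa\in\CL_l$ for some $l\in I_j$. Put
\[
\theta=\kappa\,\delta_{\lambda R}-\lambda\,\delta_{\kappa R}:
\CO_S\longrightarrow\CO_S(B_l).
\]
By construction, $\theta h$ does not vanish identically on $C$.

Trivialize $\CO_S(B_l)$ near a point $p$, and call $u\in\CO_{S,p}$
{\it invariant\/} if $\theta u\in(u)$. Units are invariant, and so are
local equations of curves defined over $k$. By \eqref{s3:e1}, so are
local equations of $D_1,\dots,D_m$.

\subsection{Counting zeros}\label{s3:ss3}

We have $\theta(uh)=u\,\theta h$ on $C$. Hence the functions
$\theta h|_C$ glue to a nonzero section of $\CO_C(C+B_l)$. By
adjunction on the smooth locus of $C$, this is a nonzero rational
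section $\sigma$ of $K_{C^\nu}\otimes\nu^*\CO_S(B_l-K_S)$.

Let $q\in C^\nu$ and $p=\nu(q)$. Let $t$ be a local parameter at $q$,
and let $\nu^*:\CO_{S,p}\to\BC[[t]]$ be the expansion map. Take any
$x,y\in\CO_{S,p}$ with $dx\wedge dy\ne0$ at $p$, and write $x',y'$ for
the derivatives of $\nu^*x,\nu^*y$. Since $\nu^*h=0$, there is a
$\rho\in\BC((t))$ with $(x',y')=\rho\,(\nu^*h_y,-\nu^*h_x)$. Up to sign,
$\rho\,dt$ is the residue of $dx\wedge dy/h$. Thus
\[
\ord_q\sigma=\ord\bigl(\rho\,\nu^*(\theta h)\bigr).
\]

For a $k$-derivation $\delta$ of $\BC$, the two derivations
$\delta\circ\nu^*$ and $\nu^*\circ\delta$ agree on $\BC$, so their
difference is $\BC$-linear. Therefore
\[
\xi(u)=(\nu^*\kappa)\,\delta_{\lambda R}(\nu^*u)
-(\nu^*\lambda)\,\delta_{\kappa R}(\nu^*u)-\nu^*(\theta u)
\]
defines a $\BC$-linear derivation $\xi:\CO_{S,p}\to\BC[[t]]$. By the
chain rule,
\[
-\nu^*(\theta h)=\xi(h)=(\nu^*h_x)\,\xi(x)+(\nu^*h_y)\,\xi(y).
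\]
Multiplying by $\rho$, we obtain the analogue of \eqref{s2:e5}:
\begin{equation}\label{s3:e2}
\ord_q\sigma=\ord\bigl(x'\,\xi(y)-y'\,\xi(x)\bigr)\ge0.
\end{equation}
If $u$ is invariant, then each of the three terms of $\xi(u)$ is
divisible by $\nu^*u$. So for invariant $x$ and $y$, \eqref{s3:e2} gives
\begin{equation}\label{s3:e3}
\ord_q\sigma\ge\ord\nu^*x+\ord\nu^*y-1.
\end{equation}

Now let $p\in D$, and let $\mu$ be the multiplicity of $q$ in $\nu^*D$.
We apply \eqref{s3:e3} with the following invariant functions.
\begin{enumerate}
\item If $p$ is a node of $D$, let $x$ and $y$ be equations of the two
components through $p$. Then $\ord_q\sigma\ge\mu-1$.
\item If $p$ is a smooth point of $D$ outside $P$, let $x$ be an
equation of $D$ and let $y$ be a unit with $dx\wedge dy\ne0$ at $p$.
Again $\ord_q\sigma\ge\mu-1$.
\item If $p\in P$, let $x$ be an equation of $D$, and let $y$ be an
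equation of a curve defined over $k$ that crosses $D$ transversely at
$p$. If $p\notin D_0$, then $F$ is such a curve. If $p\in D_0$, such a
curve exists because $p$ lies in the finite set $D_0\cap F$ and hence is
a $k$-point. Since $\ord\nu^*y\ge1$, we get $\ord_q\sigma\ge\mu$.
\end{enumerate}
Summing over all $q\in C^\nu$, we conclude that
\[
2g(C)-2+(B_l-K_S)\cdot C=\sum_q\ord_q\sigma
\ge D\cdot C-|\nu^{-1}(D\setminus P)|.
\]
This is \eqref{t2:e2}, and Theorem \ref{t2} is proved.\qed

\end{document}
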